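# On genuine nonlocality of irreducible $n$-qubit states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pure quantum state of $n$ parties is a multilinear form $f$ in $n$ vector arguments. It is *irreducible* (genuinely entangled) if it is not a product of two forms in disjoint sets of arguments. It is *genuinely nonlocal* if some local measurements on it give statistics that are not a mixture of products of non-signalling distributions on two groups of parties. A *retract* of $f$ is obtained by fixing some of the arguments.

We prove that every irreducible state of $n\ge2$ qubits is genuinely nonlocal. This settles the qubit case of the conjectured multipartite form of Gisin's theorem, which was known for $n\le3$ and for special families of states. In higher local dimensions we obtain the same conclusion for almost all states, and for all irreducible states after local projections.

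---

Gisin [1] proved that every entangled pure state of two parties violates a Bell inequality. Chen, Yu, Zhang, Lai and Oh [2] conjectured that every genuinely entangled pure state of $n$ parties is genuinely nonlocal, and the question is again listed as open in [3]. We prove this for qubits and all $n$ (Sections 2–5), and then apply the method to higher local dimensions (Section 6).

The conjecture was known for symmetric qubit states [2], three qubits [4], networks of bipartite pure states [3] and stabilizer states [5]. For a general state, $n-1$ copies were known to suffice [3]. Purity is essential, since there are genuinely entangled mixed states that are not genuinely nonlocal [6].

The plan of the proof comes from the work of Krotov and Potapov [7] on $n$-ary quasigroups, where reducibility is decided by comparing retracts of small arity. There, two different decompositions of a ternary retract force a group operation, a symmetry in two arguments makes these arguments merge, and merging a pair lowers the arity [7, Propositions 2(d) and 6, Lemma 3]. We carry out analogous steps for multilinear forms. No theorem on quasigroups is used.

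## 1. Definitions

Let $[n]=\{1,\dots,n\}$ be the set of *positions* (parties), and let $V_i=\mathbb C^{d_i}$, $d_i\ge2$, with the standard inner product.

**Definition 1.** A *state* is a multilinear form $f:V_1\times\dots\times V_n\to\mathbb C$; it corresponds to the vector $\psi$ with $f(x)=\langle\psi|x_1\otimes\dots\otimes x_n\rangle$. It is a *qubit state* if all $d_i=2$. A *cut* is a partition of $[n]$ into two nonempty sets $M,M'$. The state is *reducible* if $f(x)=g(x_M)h(x_{M'})$ for some cut, and *irreducible* otherwise. A form obtained by fixing some arguments of $f$ is a *retract*.

A *letter* at position $i$ is a unit vector $a\in V_i$, taken up to a phase. It specifies a projective measurement with two outcomes: $a$, the projector onto $a$, and $\neg a$, the complementary projector. A *word* is an $n$-tuple of outcomes.

**Definition 2.** Fix a finite set $\Omega_i$ of letters at each position. A *box* is a nonnegative function $R$ on the corresponding words such that, for every $i$, the sum
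$$R(\dots,a,\dots)+R(\dots,\neg a,\dots)$$
does not depend on $a\in\Omega_i$. This sum is written $R(\dots,*,\dots)$, and $*$ is called a *blank*.

Up to normalization, the nonzero boxes are exactly the non-signalling distributions. A state $f$ defines a box $P$ for every choice of the sets $\Omega_i$: the value $P(w)$ is the squared norm of $\psi$ after the projectors of $w$ are applied. In particular, $P(x)=|f(x)|^2$ when $x$ consists of letters. Normalization will play no role.

**Definition 3.** A box *splits* over a cut $M,M'$ if it is a product of a box on $M$ and a box on $M'$. It is *bilocal* if it is a sum of split boxes, possibly over different cuts. A state is *genuinely nonlocal* if its box $P$ is not bilocal for some finite sets $\Omega_i$.

This is the non-signalling version [8, 9] of Svetlichny's notion [10], and it is the version in which the conjecture is stated. We allow only two-outcome projective measurements, which makes our conclusions formally stronger.

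**Definition 4.** A *link* $L=(\{i,j\},y)$ of $f$ consists of a pair of positions and a tuple $y$ of letters at the other positions, such that the binary retract determined by $y$ has rank $d=\min(d_i,d_j)$.

- An *end* of $L$ is obtained from $y$ by putting any letter at a position of the pair that has dimension $d$, and a blank at the other position.
- A *root* of $L$ is an end with the least value of $P$. This value is positive.
- $L$ *precedes* $L'$ if some root of $L'$ is an end of $L$.
- $L'$ is *reachable* from $L$ if there is a sequence $L=L_0,\dots,L_r=L'$, $r\ge0$, in which each link precedes the next.
- $L$ is a *source* if the pairs of the links reachable from $L$ cover $[n]$.

For qubits, a link is simply an irreducible binary retract, and the letter of an end may stand at either position.

## 2. Main results

The argument consists of two lemmas, proved in Sections 3–5.

**Lemma 1.** *Let $u$ be a root of a source of a state $f$. For every $\varepsilon>0$ there are finite sets $\Omega_i$ and words $w_1,\dots,w_m$ such that $\sum_tP(w_t)<\varepsilon$, while every bilocal box satisfies*
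$$R(u)\le\sum_{t=1}^mR(w_t).\tag{1}$$

Excluding a cut by a two-party test, conditioned on the outcomes of the other parties, is a known device [8, 11]. In [2, 3, 12] several such tests are combined by starting them from one common event, and a related combination appears in [4]. For a single copy of a state, this leads to a simultaneous system of equations, whose solvability is not known in general. In Lemma 1 the tests are made in succession: each supplies the event from which the next one starts. The equations can therefore be solved one at a time.

**Lemma 2.** *Every irreducible state of $n\ge2$ qubits has a source.*

Popescu and Rohrlich [11] showed that every pair of positions of an irreducible state carries an irreducible binary retract; a gap in their proof was closed in [13]. Lemma 2 says that enough of these retracts can be chosen compatibly. Taking $\varepsilon<P(u)$ in Lemma 1, we obtain the main result.

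**Theorem 1.** *Every irreducible state of $n\ge2$ qubits is genuinely nonlocal.*

The box of a reducible state splits, so genuine entanglement and genuine nonlocality are equivalent for pure qubit states. Since (1) is violated strictly, the violation persists for all mixed states sufficiently close to the given one.

The number of measurements in (1) depends on the state. We do not prove the additional suggestion of [2] that a particular test with two measurements per party always works. Nor do we treat models that allow signalling inside a group.

## 3. Proof of Lemma 1

Write $R(u)\lesssim R(v)$ for a class of boxes if, for every $\varepsilon>0$, there are finite sets $\Omega_i$ and a finite list of words $w_t$, with repetitions allowed, such that
$$\sum_tP(w_t)<\varepsilon\qquad\text{and}\qquad R(u)\le R(v)+\sum_tR(w_t)$$
for all boxes $R$ of the class. Define $R(u)\lesssim0$ in the same way. The class will consist either of all boxes or of those that split over a given cut. Such inequalities remain valid when the sets $\Omega_i$ are enlarged, so $\lesssim$ is transitive.

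The following proposition combines the chained Bell inequalities [14, 15] with Hardy's ladder [16]; a closely related argument bounds the local content of two qubits in [17]. We prove it in the form that we need.

**Proposition 1.** *Let $u$ be a root of a link $L=(\{i,j\},y)$.*

(a) *For every end $v$ of $L$, we have $R(u)\lesssim R(v)$ for all boxes.*

(b) *For every cut separating $i$ from $j$, we have $R(u)\lesssim0$ for the boxes that split over this cut.*

*Proof.* Fixing $y$ turns any box into a box on $\{i,j\}$, and we omit $y$ from the notation. Assume that the letter of $u$ stands at $i$, so that $d=d_i\le d_j$. By the singular value decomposition, in suitable orthonormal bases the retract is
$$\sum_{r=1}^ds_ra_rb_r,\qquad s_1\ge\dots\ge s_d>0.$$
Let $E$ be the span of the basis vectors $e_r$ with $s_r=s_d$. The letter of $u$ minimizes $\sum s_r^2|a_r|^2$, and so lies in $E$. Changing the two bases within $E$, we may assume that $u=(e_d,*)$.

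At position $j$ we use only letters in the span of the first $d$ basis vectors. Both positions then have the same set $\Sigma$ of letters, and all ends of $L$ are included. Let $\angle(a,b)=\arccos|\langle a|b\rangle|$, and let $\sigma$ be the bijection of $\Sigma$ given by $\sigma a\propto(s_r\bar a_r)_r$. Then
$$P(a,\neg b)=P(\neg b,a)=\Big(\sum_rs_r^2|a_r|^2\Big)\sin^2\angle(\sigma a,b)\le s_1^2\,\angle(\sigma a,b)^2.\tag{2}$$
Every two-party box satisfies
$$R(a,*)\le R(*,b)+R(a,\neg b),\qquad R(*,a)\le R(b,*)+R(\neg b,a).\tag{3}$$
Define the *cost* of a sequence $x_0,\dots,x_N$ in $\Sigma$ as $\sum_{t<N}\angle(\sigma x_t,x_{t+1})^2$.

(\*) *For every $x\in\Sigma$ there are sequences from $e_d$ to $x$ of arbitrarily small cost, with $N$ of either parity.*

As $\sigma e_d=e_d$, repeating the first term changes the parity at no cost. On the letters in $E$, the map $\sigma$ is complex conjugation, which is an isometric involution. Given a letter $z$ in $E$, divide a shortest geodesic from $e_d$ to $z$ into an even number $K$ of equal parts, by points $z_0,\dots,z_K$. The sequence $\sigma^tz_t$ leads from $e_d$ to $z$ and costs at most $\pi^2/(4K)$.

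Now choose $x'$ close to $x$ with a nonzero projection onto $E$. The distance from $\sigma^{-l}x'$ to the letters in $E$ tends to zero as $l\to\infty$. Take $l$ large, and take $z$ in $E$ with $\sigma z$ close to $\sigma^{-l}x'$. Go from $e_d$ to $z$ as above, and continue with
$$\sigma^{-l}x',\ \dots,\ \sigma^{-1}x',\ x.$$
Only the first and last of the added steps have a cost, and both can be made arbitrarily small. This proves (\*).

Apply the two inequalities (3) alternately along such a sequence. By (2), we obtain
$$R(e_d,*)\lesssim R(x,*)\qquad\text{and}\qquad R(e_d,*)\lesssim R(*,x)$$
for all two-party boxes and all $x\in\Sigma$. This gives (a).

For (b), take $x=e_1$. There are words $w_t$ with $\sum P(w_t)<\varepsilon$ such that every two-party box satisfies
$$R(e_d,*)\le R(*,e_1)+\sum_tR(w_t).$$
A box that splits over our cut becomes, after $y$ is fixed, a product of two one-party boxes. Hence it is a nonnegative combination of *deterministic* boxes, in which each party assigns a definite outcome to each of its letters. For a deterministic box, either $R(e_d,*)=0$ or $R(*,e_1)=R(e_d,e_1)$. In both cases
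$$R(e_d,*)\le R(e_d,e_1)+\sum_tR(w_t).$$
This inequality passes to nonnegative combinations. Since $P(e_d,e_1)=0$, we get (b). ∎

*Proof of Lemma 1.* Fix a cut. If one link precedes another, their pairs share the position of the blank. So, if the cut separated none of the pairs reachable from the source, all these pairs would lie on one side of it. This is impossible, because they cover $[n]$.

Thus some reachable link has its pair separated by the cut. Repeated use of Proposition 1(a) gives $R(u)\lesssim R(u')$ for a root $u'$ of that link. By Proposition 1(b), $R(u)\lesssim0$ for the boxes that split over the cut.

Use this with $\varepsilon/2^n$ for each cut, and concatenate the lists of words. Then (1) holds for every split box, and hence for every bilocal box. ∎

## 4. Proof of Lemma 2, case with twins

In this section and the next, $f$ is an irreducible qubit state, and coordinates in $\mathbb C^2$ are indexed by $0,1$. We use induction on $n$. For $n=2$ the state has a single link, which is a source. Let $n\ge3$.

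**Definition 5.** Positions $i$ and $k$ are *twins* if, in some orthonormal bases at these positions,
$$f=a_0c_0\,A+a_1c_1\,B,\tag{4}$$
where $a=x_i$, $c=x_k$, and $A,B$ are forms in the remaining arguments.

Equivalently, $f$ is invariant under $(a_1,c_1)\mapsto(\omega a_1,\bar\omega c_1)$ for all $|\omega|=1$. The two arguments then enter $f$ only through their coordinatewise product $a\circ c=(a_0c_0,a_1c_1)$.

*Proof of Lemma 2, case with twins.* Assume (4). Let $g$ be the retract obtained by fixing $x_k=c^*=(1,1)/\sqrt2$. We have
$$f(a,c,\dots)=\sqrt2\,g(a\circ c,\dots),$$
so a factorization of $g$ would give one of $f$. Thus $g$ is irreducible, and by induction it has a source $L_0$.

Inserting $c^*$ at position $k$ turns the links of $g$ into links of $f$ and preserves precedence. So the links of $f$ reachable from $L_0$ cover $[n]\setminus\{k\}$. One of them has the form $L=(\{i,j\},(y,c^*))$ with $j\ne k$.

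The retract of $L$ is proportional to $a_0A(y,b)+a_1B(y,b)$, where $b=x_j$. It has rank two, so the linear forms $A(y,\cdot)$ and $B(y,\cdot)$ are independent. Choose a letter $b^*$ with
$$|A(y,b^*)|=|B(y,b^*)|\ne0.$$
By (4), $L'=(\{i,k\},(y,b^*))$ is a link with equal singular values. Hence all its ends are roots. One of these roots consists of $y$, $b^*$, $c^*$ and a blank at $i$, and it is also an end of $L$. So $L$ precedes $L'$, and $L_0$ is a source of $f$. ∎

## 5. Proof of Lemma 2, case without twins

Let $\Delta_{ij}$ be the determinant of the binary retract at positions $i,j$. It is a polynomial in the other arguments, and its nonzero values correspond to links. We include a short proof of the following known fact.

**Proposition 2** ([11, 13]). *The polynomial $\Delta_{ij}$ is not identically zero.*

*Proof.* Otherwise, over the field of rational functions of the other arguments, $f$ is the product of a linear form in $x_i$ and a linear form in $x_j$. By Gauss's lemma, both factors can be taken to be polynomials. They are homogeneous in each vector argument, and their degrees in that argument add up to $1$. So each argument occurs in exactly one factor, and $f$ is reducible. ∎

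In particular, the links with a given pair form a dense open subset of the space of tuples $y$. The difficulty is that a root is a special tuple, so it may lie in the zero set of the next determinant. We locate this obstruction in the ternary retracts.

**Definition 6.** Position $j$ is a *middle* of a triple $\{i,j,k\}$ if there is an orthonormal basis $e_0,e_1$ of $V_j$ such that $\Delta_{ik}$ vanishes identically both for $x_j=e_0$ and for $x_j=e_1$.

Below we write $a=x_i$, $b=x_j$, $c=x_k$, and let $y$ denote the remaining arguments (none if $n=3$).

**Proposition 3.** *If $i$ and $j$ are both middles of $\{i,j,k\}$, then they are twins.*

*Proof.* Use the bases of Definition 6 at $i$ and $j$. Fix $y$ such that $\Delta_{ik}(\cdot,y)$ is not the zero polynomial; such $y$ are dense by Proposition 2. Since $j$ is a middle, the ternary retract at $y$ is
$$b_0\,\alpha_0(a)\gamma_0(c)+b_1\,\alpha_1(a)\gamma_1(c)$$
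for some linear forms $\alpha_s,\gamma_s$. Therefore
$$\Delta_{ik}=b_0b_1\det(\alpha_0,\alpha_1)\det(\gamma_0,\gamma_1),\qquad \Delta_{jk}=\alpha_0(a)\alpha_1(a)\det(\gamma_0,\gamma_1).$$
By the first equality, both pairs of linear forms are independent. Since $i$ is a middle, the second equality shows that $\alpha_0\alpha_1$ is a nonzero multiple of $a_0a_1$. So $\alpha_0,\alpha_1$ are proportional to $a_0,a_1$ in some order.

Write $f=\sum_{s,t}a_sb_tf_{st}(c,y)$. For a dense set of $y$ we have shown that either $f_{01}=f_{10}=0$ or $f_{00}=f_{11}=0$, as forms in $c$. Hence the product of either of $f_{01},f_{10}$ with either of $f_{00},f_{11}$ is the zero polynomial. It follows that one of the two alternatives holds identically. This is (4) for the positions $i,j$, possibly after exchanging the basis vectors at $i$. ∎

**Proposition 4.** *Suppose that $j$ is not a middle of $\{i,j,k\}$. For every nonempty open set $U$ of links with pair $\{i,j\}$, there is a nonempty open set of links with pair $\{j,k\}$, each of which precedes a link from $U$.*

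*Proof.* Write
$$f=b_0\,a^{T}F_0(y)c+b_1\,a^{T}F_1(y)c,$$
where $F_0,F_1$ are $2\times2$ matrices. By Proposition 2, we can choose the orthonormal basis at $j$ so that $\det F_0\not\equiv0$. Shrinking $U$, assume that it consists of all $(c,y)\in W\times Y$, where $W$ and $Y$ are open and $\det F_0\ne0$ on $Y$. We also assume that $Y$ lies in an affine chart, so that the matrices $F_s$ are holomorphic in $y$.

Define a real linear map on the Hermitian $2\times2$ matrices by
$$\mathcal E_y(X)=F_0XF_0^\dagger+F_1XF_1^\dagger.$$
Up to a positive factor depending only on $y$,
$$P(a,*,c,y)=a^T\mathcal E_y(cc^\dagger)\,\bar a.\tag{5}$$

(I) *The map $\mathcal E_y$ is invertible for some $y\in Y$.*

Let $\lambda_1,\lambda_2$ be the eigenvalues of $K=F_0^{-1}F_1$. We have $\mathcal E_y(X)=F_0(X+KXK^\dagger)F_0^\dagger$, and the map $X\mapsto X+KXK^\dagger$ has eigenvalues $1+\lambda_r\bar\lambda_s$, where $r,s\in\{1,2\}$. So $\mathcal E_y$ is singular exactly when
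$$\lambda_1\bar\lambda_2=-1.\tag{6}$$

Suppose that (6) holds on all of $Y$. Then $\lambda_1\ne\lambda_2$, so both eigenvalues are holomorphic on a small connected open subset of $Y$. By (6) they are also antiholomorphic there, and hence constant. Now
$$\Delta_{ik}=\det F_0\cdot(b_0+\lambda_1b_1)(b_0+\lambda_2b_1).$$
Thus $\Delta_{ik}$ vanishes at the two fixed vectors $b=(-\lambda_r,1)$ for an open set of $y$, and therefore for all $y$. By (6) these vectors are orthogonal. So $j$ is a middle, a contradiction.

(II) *The set of $(a,y)$ such that $(a,*,c,y)$ is a root of a link from $U$, for some $c$, has an interior point.*

Take $y_0$ as in (I). Let $\pi(X)$ denote the traceless part of $X$. The kernel of $\pi\mathcal E_{y_0}$ is the line spanned by $Z=\mathcal E_{y_0}^{-1}(I)$.

The matrices $t\,cc^\dagger$, with $t>0$ and $c$ a letter, form a three-dimensional manifold $C$. Its tangent space at $cc^\dagger$ consists of the Hermitian $X$ with $(c^\perp)^\dagger Xc^\perp=0$, where $c^\perp$ is the letter orthogonal to $c$. A nonzero Hermitian form cannot vanish on an open set. So there is $c'\in W$ such that $Z$ is not tangent to $C$ at $c'c'^\dagger$.

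The traceless Hermitian matrices also form a space of dimension three. By the inverse function theorem, the map
$$(X,y)\mapsto(\pi\mathcal E_y(X),y),\qquad (X,y)\in C\times Y,$$
is a local diffeomorphism at $(c'c'^\dagger,y_0)$. Hence the set of pairs
$$(t\,\pi\mathcal E_y(cc^\dagger),\,y),\qquad t>0,\quad(c,y)\in W\times Y,$$
contains a nonempty open set of pairs $(H,y)$ with $H\ne0$.

For a nonzero traceless Hermitian $H$, a unique letter $a$ minimizes $a^TH\bar a$. The map $H\mapsto a$ is open: in Bloch coordinates it is the radial projection $\mathbb R^3\setminus\{0\}\to S^2$ followed by an isometry. Adding a scalar matrix to $H$, or multiplying $H$ by a positive number, does not change the minimizer. By (5), this minimizer gives a root of the link $(\{i,j\},(c,y))$. This proves (II).

Take a nonempty open set provided by (II) and remove the zeros of $\Delta_{jk}$, which are nowhere dense by Proposition 2. Each remaining $(a,y)$ gives a link $(\{j,k\},(a,y))$. Every tuple $(a,*,c,y)$ is an end of this link, including the root found in (II). ∎

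*Proof of Lemma 2, case without twins.* By Proposition 3, every triple has at most one middle. Start with the sequence of pairs
$$\{1,2\},\{1,3\},\dots,\{1,n\}.$$
Whenever $1$ is a middle of $\{1,i,i+1\}$, insert $\{i,i+1\}$ between $\{1,i\}$ and $\{1,i+1\}$; in that case neither $i$ nor $i+1$ is a middle of this triple. We obtain pairs $I_1,\dots,I_r$ that cover $[n]$, such that consecutive pairs share one position and this position is not a middle of their union.

Let $U_1$ be the set of all links with pair $I_1$. By Proposition 4, we find in turn nonempty open sets $U_2,\dots,U_r$ of links with pairs $I_2,\dots,I_r$, such that every link in $U_{t+1}$ precedes a link in $U_t$. Any link in $U_r$ is a source. ∎

## 6. States of higher local dimension

Let the dimensions $d_i\ge2$ now be arbitrary. Our first consequence was known for three parties [4].

**Corollary 1.** *Every irreducible state becomes genuinely nonlocal after suitable local projections onto two-dimensional subspaces. These projections succeed with positive probability.*

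*Proof.* For each cut, consider the polynomial
$$f(x)f(x')-f(x_M,x'_{M'})\,f(x'_M,x_{M'}).$$
It is nonzero, since otherwise fixing $x'$ with $f(x')\ne0$ would factor $f$. Choose $x,x'$ at which none of these polynomials vanishes. The cuts with $M=\{i\}$ show that $x_i$ and $x'_i$ span a plane. The restriction of $f$ to these planes is nonzero and factors over no cut, so Theorem 1 applies. ∎

For almost all states no projection is needed.

**Corollary 2.** *For any $n\ge2$ and any $d_1,\dots,d_n\ge2$, the states that are not genuinely nonlocal form a closed set $N$ of measure zero.*

*Proof.* For fixed sets $\Omega_i$ the bilocal boxes form a closed cone, so $N$ is closed. Assume that $d_n$ is the largest dimension. For almost every $f$ and each $k<n$, some maximal minor of the binary retract at $\{k,n\}$ is a nonzero polynomial. Fix such an $f$, and let $D(v_1,\dots,v_{n-1})$ be the product of these minors. For invertible matrices $G_k$, put
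$$f^G(x)=f(G_1x_1,\dots,G_{n-1}x_{n-1},x_n).$$
We describe a letter $x_k$ of $f^G$ by the vector $v_k=G_kx_k$, taken up to a scalar.

Start from any $v$ with $D(v)\ne0$, and for $k=1,\dots,n-1$ do the following. The entries of $v$ other than $v_k$ define a link $L_k$ of $f^G$ with pair $\{k,n\}$. Replace $v_k$ so that $(v,*)$ is a root of $L_k$.

We claim that $D(v)$ stays nonzero for almost every $G_k$. The value of $P$ on the end with letter $x_k$ is proportional to $\|SG_kx_k\|^2$, where $S$ is an invertible matrix that does not depend on $G_k,\dots,G_{n-1}$. So, for the new $v_k$, the vector $Sv_k$ is a left singular vector of $SG_k$ for the least singular value. If $SG_k$ is a standard complex Gaussian matrix, this direction is almost surely unique, and it is uniformly distributed by unitary invariance. As $D$ is a nonzero polynomial in $v_k$, the claim follows.

The root chosen for $L_k$ is an end of $L_{k+1}$, so $L_{n-1}$ is a source. By Lemma 1, $f^G\notin N$ for almost all $G$. By Fubini's theorem, there is one $G$ such that $f^G\notin N$ for almost all $f$. Since $f\mapsto f^G$ is an invertible linear map, $N$ has measure zero. ∎

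For qubits, $N$ is exactly the set of reducible states. We have not proved this in higher dimensions, where the conjecture without preliminary projections remains open. The main obstacle is that all binary retracts of an irreducible state may have deficient rank. The argument of Proposition 1 then reaches only the letters in the support of a retract, and this support varies with the fixed arguments.

## References

1. N. Gisin, Bell's inequality holds for all non-product states, *Phys. Lett. A* 154 (1991) 201–202.
2. Q. Chen, S. Yu, C. Zhang, C. H. Lai, C. H. Oh, Test of genuine multipartite nonlocality without inequalities, *Phys. Rev. Lett.* 112 (2014) 140404; arXiv:1305.4472.
3. P. Contreras-Tejada, C. Palazuelos, J. I. de Vicente, Genuine multipartite nonlocality is intrinsic to quantum networks, *Phys. Rev. Lett.* 126 (2021) 040501; arXiv:2004.01722.
4. S. Yu, C. H. Oh, Tripartite entangled pure states are tripartite nonlocal, arXiv:1306.5330.
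5. O. Makuta, R. Augusiak, All genuinely entangled stabilizer subspaces are multipartite fully nonlocal, *npj Quantum Inf.* 11 (2025), doi:10.1038/s41534-025-01080-3.
6. R. Augusiak, M. Demianowicz, J. Tura, A. Acín, Entanglement and nonlocality are inequivalent for any number of parties, *Phys. Rev. Lett.* 115 (2015) 030404.
7. D. S. Krotov, V. N. Potapov, On connection between reducibility of an $n$-ary quasigroup and that of its retracts, *Discrete Math.* 311 (2011) 58–66.
8. M. L. Almeida, D. Cavalcanti, V. Scarani, A. Acín, Multipartite fully nonlocal quantum states, *Phys. Rev. A* 81 (2010) 052111.
9. J.-D. Bancal, J. Barrett, N. Gisin, S. Pironio, Definitions of multipartite nonlocality, *Phys. Rev. A* 88 (2013) 014102.
10. G. Svetlichny, Distinguishing three-body from two-body nonseparability by a Bell-type inequality, *Phys. Rev. D* 35 (1987) 3066–3069.
11. S. Popescu, D. Rohrlich, Generic quantum nonlocality, *Phys. Lett. A* 166 (1992) 293–297.
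12. F. J. Curchod, M. L. Almeida, A. Acín, A versatile construction of Bell inequalities for the multipartite scenario, *New J. Phys.* 21 (2019) 023016.
13. M. Gachechiladze, O. Gühne, Completing the proof of "Generic quantum nonlocality", *Phys. Lett. A* 381 (2017) 1281–1285.
14. S. L. Braunstein, C. M. Caves, Wringing out better Bell inequalities, *Ann. Phys.* 202 (1990) 22–56.
15. J. Barrett, A. Kent, S. Pironio, Maximally nonlocal and monogamous quantum correlations, *Phys. Rev. Lett.* 97 (2006) 170409.
16. D. Boschi, S. Branca, F. De Martini, L. Hardy, Ladder proof of nonlocality without inequalities: theoretical and experimental results, *Phys. Rev. Lett.* 79 (1997) 2755–2758.
17. C. Branciard, N. Gisin, V. Scarani, Local content of bipartite qubit correlations, *Phys. Rev. A* 81 (2010) 022103.
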